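\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\numero}[1]{\refstepcounter{section}
  \begin{center}\textbf{\thesection.\ #1}\end{center}\nopagebreak}
\newcommand{\subnumero}[1]{\begin{center}\emph{#1}\end{center}\nopagebreak}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Whitehead products and realizations of strict $3$-groupoids}

Simpson \cite{Simpson} proved that the $3$-type of $S^2$ is not the
realization of a strict $3$-groupoid. His theorem allows inverses to be weak,
as in Kapranov--Voevodsky \cite{KV}, and it allows the realization to be any
functor $\Re$ which naturally preserves homotopy groups. We give a short proof
in the same generality. It applies without change to strict $n$-groupoids for
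all $3\leq n\leq\infty$.

Here is the argument. Discard all objects but one, and all $1$-morphisms but
its identity. On the groupoid $B$ which remains, composition is a morphism
$\mu:B\times B\to B$, equal to the identity on each of the two axes. Given two
homotopy classes $\alpha,\beta$ of $\Re(B)$, put one on each axis and form
their Whitehead product in $\Re(B\times B)$. Both projections kill this
product, so it is zero. Its image under $\mu$ is $[\alpha,\beta]$, which is
therefore zero too. But $S^2$ has a nonzero Whitehead product in $\pi_3$.
Sections 1--3 recall the definitions and make the small verifications that are
needed, and Section 4 contains the proof. Section 5 is a complement on which
nothing else depends.

The ingredients are old. The groupoid $B$ and the use of the Eckmann--Hilton
argument \cite{EH} come from \cite{Simpson}, where $\mu$ is implicit in
Corollary 1.3 and the Whitehead product is named as the reason behind the
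theorem. Simpson also gives a short loop-space proof
\cite[\S4]{Simpson} of a result which he attributes to Berger \cite{Berger},
but that proof requires a family of realization functors compatible with
looping. Kock \cite{Kock} deduces the vanishing of the Whitehead product, in a
related setting, from the correspondence between symmetric monoidal categories
and infinite loop spaces. Our calculation is a form of the classical fact that
Whitehead products vanish in an $H$-space \cite[Chapter X]{Whitehead}. That
realization respects products up to weak equivalence is used by Ara
\cite[\S5]{Ara}, for Eilenberg--Mac Lane groupoids. That functors with this
property carry algebraic structures along is a familiar principle; see
\cite[Corollary 1.4]{Badzioch}.

What we add is the observation that compatibility with products, which holds
for every $\Re$, can take the place of compatibility with looping. The
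structural analysis of $B$ made in the earlier proofs \cite{Simpson},
\cite{Book}, \cite{Ara} can then be omitted.

\numero{A multiplication on strict $n$-categories}

Fix $3\leq n\leq\infty$. All $n$-categories, and all morphisms between them,
are strict. An $n$-category has sets of $k$-morphisms for the integers
$0\leq k\leq n$, with source, target and identity maps. For $j<k$ there is an
associative and unital composition $*_j$ of $k$-morphisms along a common
$j$-dimensional boundary. It commutes with the sources, targets and identities
in dimensions above $j$, and with the compositions $*_l$ for $l>j$. In
particular we have the interchange rule
\begin{equation}\label{interchange}
(a*_l a')*_0(b*_l b')=(a*_0b)*_l(a'*_0b')\qquad(l\geq1)
\end{equation}
whenever the left side is defined. Products of $n$-categories are formed
dimension by dimension. We write $1_c^k$ for the iterated identity of an
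object $c$ in dimension $k$, with $1_c^0=c$.

Let $c$ be an object of an $n$-category $C$. Define $B=B(C,c)\subset C$ as
follows: its only object is $c$, its only $1$-morphism is $1_c$, and
\begin{quote}
(F)\quad for $k\geq2$, a $k$-morphism of $C$ belongs to $B$ if and only if its
source and target do.
\end{quote}
Thus the higher morphisms of $B$ are those whose $1$-dimensional source and
target are both $1_c$. Since $1_c*_01_c=1_c$, this is a sub-$n$-category.

Let $p_1,p_2:B\times B\to B$ be the projections. Let $i_1,i_2:B\to B\times B$
be the inclusions of the axes, given on $k$-morphisms by $i_1(a)=(a,1_c^k)$
and $i_2(a)=(1_c^k,a)$.

\begin{lemma}\label{mult}
There is a morphism of $n$-categories $\mu:B\times B\to B$ such that
$\mu i_1=\mu i_2=\mathrm{id}_B$.
\end{lemma}

\begin{proof}
Put $\mu(c,c)=c$, and $\mu(a,b)=a*_0b$ in positive dimensions. By the axioms,
$\mu i_1=\mu i_2=\mathrm{id}_B$, and $\mu$ preserves sources, targets,
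identities and the compositions $*_l$ for $l\geq1$. It remains to see that
$\mu$ preserves $*_0$. In dimension $1$ this is trivial. In dimension
$k\geq2$, both $*_0$ and $*_1$ are everywhere defined on $B$ and have
$e=1_c^k$ as unit, so \eqref{interchange} gives
$$
a*_0b=(a*_1e)*_0(e*_1b)=(a*_0e)*_1(e*_0b)=a*_1b .
$$
Hence $*_0$ coincides with $*_1$, which $\mu$ preserves.
\end{proof}

\numero{Groupoids and their homotopy groups}

We use the original groupoid condition of \cite[Definition 1.1]{KV}, which is
condition (1) of \cite[Theorem 2.1]{Simpson}. When $n$ is finite, an
$(n+1)$-morphism means an equality of $n$-morphisms. For integers
$0\leq j<k\leq n$, consider an equation
$$
a*_jx=b\qquad\text{or}\qquad x*_ja=b .
$$
Here $a$ is a $(j+1)$-morphism, raised to dimension $k$ by taking identities;
$b$ is a $k$-morphism; and the unknown is a $k$-morphism $x:u\to v$ between
prescribed parallel $(k-1)$-morphisms. The sources and targets are assumed to
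match, so that the left side would be defined and parallel to $b$. A
\emph{weak solution} is such an $x$ together with a $(k+1)$-morphism from the
left side to $b$. An $n$-category is a \emph{strict $n$-groupoid} if every such
equation has a weak solution.

For a strict $n$-groupoid $A$, the set $\pi_0(A)$ consists of the objects
modulo $1$-morphisms. For $k\geq1$ and an object $a$, the group $\pi_k(A,a)$
consists of the $k$-morphisms $1_a^{k-1}\to1_a^{k-1}$, two of them being
identified when a $(k+1)$-morphism joins them.

\begin{lemma}\label{groupoid}
{\rm(a)} If $C$ is a strict $n$-groupoid then so is $B=B(C,c)$, and
$\pi_k(B,c)=\pi_k(C,c)$ for $k\geq2$.

{\rm(b)} If $A$ and $A'$ are strict $n$-groupoids then so is $A\times A'$, and
the projections identify $\pi_k(A\times A',(a,a'))$ with
$\pi_k(A,a)\times\pi_k(A',a')$.
\end{lemma}

\begin{proof}
(a) An equation in $B$ with $k=1$ is solved by $1_c$. An equation in $B$ with
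$k\geq2$ has a weak solution in $C$. By (F), first $x$ and then the
accompanying $(k+1)$-morphism lie in $B$. Again by (F), for $k\geq 2$ the
definitions of $\pi_k(B,c)$ and $\pi_k(C,c)$ involve the same $k$-morphisms
and the same $(k+1)$-morphisms.

(b) Morphisms of $A\times A'$ are pairs. So equations are solved, and
homotopy classes are compared, one coordinate at a time.
\end{proof}

One may instead define groupoids by asking that each morphism have an inverse
up to morphisms of the next dimension. The same proof applies, so we have no
need to know that the two definitions agree.

\numero{Realization functors and products}

The following is Definition 3.1 of \cite{Simpson}.

\begin{definition}\label{realization}
A \emph{realization functor} is a functor $\Re$ from strict $n$-groupoids to
topological spaces, equipped with a natural map $r:Ob(A)\to\Re(A)$, a natural
bijection $\zeta_0:\pi_0(A)\to\pi_0(\Re(A))$, and natural isomorphisms
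$$
\zeta_k:\pi_k(A,a)\longrightarrow\pi_k(\Re(A),r(a))\qquad(1\leq k\leq n),
$$
such that the homotopy groups of $\Re(A)$ vanish in degrees greater than $n$.
\end{definition}

When an object $a$ of $A$ has been chosen, we base $\Re(A)$ at $r(a)$ and
write $\pi_k\Re(A)$ for its homotopy groups. Since $r$ is natural, a morphism
$f$ preserving the chosen objects gives a based map $\Re(f)$. We write $f_*$
for its effect on homotopy groups.

By naturality of the $\zeta_k$, Lemma \ref{groupoid} yields the first two of
the following facts. The third holds because the final $n$-groupoid has
trivial homotopy groups, and hence so does its realization. (In degrees $k>n$
all the groups involved are zero.)
\begin{itemize}
\item[(R1)] The inclusion $B\subset C$ induces an isomorphism
$\pi_k\Re(B)\to\pi_k\Re(C)$ for $k\geq2$.
\item[(R2)] The projections induce an isomorphism
$\pi_k\Re(A\times A')\to\pi_k\Re(A)\times\pi_k\Re(A')$ for every $k$.
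\item[(R3)] If $f$ factors through the final $n$-groupoid, then $f_*=0$.
\end{itemize}

\numero{The $3$-type of $S^2$ is not a realization}

\begin{proposition}[Simpson]\label{noS2}
Let $3\leq n\leq\infty$, let $\Re$ be any realization functor for strict
$n$-groupoids, and let $C$ be a strict $n$-groupoid. Then $\Re(C)$ does not
have the same $3$-type as $S^2$. In particular, it is weakly equivalent neither
to $S^2$ nor to the $3$-truncation of $S^2$.
\end{proposition}

The case $n=3$ is Proposition 5.1 of \cite{Simpson}, and the case $n=\infty$
contains Corollary 6.1 there. It follows, as in \cite{Simpson}, that the
functor of \cite{KV} cannot both satisfy Definition \ref{realization} and
reach all $3$-types.

Simpson's proof, given also in \cite{Book}, chooses $2$-morphisms representing
$\pm1\in\pi_2=\mathbf Z$ and replaces $B$ by a groupoid whose monoid of
$2$-morphisms is $\mathbf N^2$. A normal form for the $3$-morphisms of this
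groupoid gives a morphism to a model of $K(\pi_3,3)$, and hence a cohomology
class which cannot exist. Ara's alternative argument \cite{Ara} makes inverses
strict by means of a pseudo-functor, and relies on a description of simply
connected groupoids with strict inverses in terms of chain complexes. We
replace these constructions by the following statement.

\begin{proposition}\label{vanishing}
Let $\Re$ be a realization functor, $C$ a strict $n$-groupoid and $c$ an
object of $C$. For $k,l\geq2$, the Whitehead product
$$
\pi_k\Re(C)\times\pi_l\Re(C)\longrightarrow\pi_{k+l-1}\Re(C)
$$
at the base point $r(c)$ is zero.
\end{proposition}

Recall \cite[Chapter X]{Whitehead} that for $\alpha\in\pi_k(X)$ and
$\beta\in\pi_l(X)$, the product $[\alpha,\beta]$ is the class of the composite
$$
S^{k+l-1}\longrightarrow S^k\vee S^l\xrightarrow{(\alpha,\beta)}X,
$$
where the first map attaches the top cell of $S^k\times S^l$. It commutes with
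based maps and with change of base point along a path. It vanishes exactly when
$(\alpha,\beta)$ extends over $S^k\times S^l$. In particular
$[\alpha,0]=[0,\beta]=0$, since in these cases a projection provides the
extension.

\subnumero{Proof of Proposition \ref{noS2} from Proposition \ref{vanishing}}

Let $\iota\in\pi_2(S^2)$ be the class of the identity. We recall the standard
reason why $[\iota,\iota]\neq0$ in $\pi_3(S^2)$. If it were zero, there would
be a map $m:S^2\times S^2\to S^2$ restricting to the identity on both axes. A
generator $u\in H^2(S^2;\mathbf Z)$ would then satisfy
$m^*u=u\times1+1\times u$, and so
$$
0=m^*(u^2)=(m^*u)^2=2\,u\times u .
$$
This is false, as $u\times u$ generates
$H^4(S^2\times S^2;\mathbf Z)\cong\mathbf Z$.

By naturality, a space with the $3$-type of $S^2$ therefore has a nonzero
Whitehead product $\pi_2\times\pi_2\to\pi_3$. Being path connected, it has one
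at every base point. If $\Re(C)$ were such a space, $C$ would have an object
$c$ because $\zeta_0$ is bijective, and Proposition \ref{vanishing} would fail
at $r(c)$. \qed

\subnumero{Proof of Proposition \ref{vanishing}}

By (R1) it suffices to treat $B=B(C,c)$. Given $\alpha\in\pi_k\Re(B)$ and
$\beta\in\pi_l\Re(B)$, put
$$
w=[\,i_{1*}\alpha,\;i_{2*}\beta\,]\in\pi_{k+l-1}\Re(B\times B).
$$
The morphisms $p_1i_1$ and $p_2i_2$ are the identity, while $p_1i_2$ and
$p_2i_1$ factor through the final $n$-groupoid. Thus, by (R3),
$$
p_{1*}w=[\alpha,0]=0,\qquad p_{2*}w=[0,\beta]=0 .
$$
So $w=0$ by (R2), and Lemma \ref{mult} gives
$$
[\alpha,\beta]=[\,\mu_*i_{1*}\alpha,\;\mu_*i_{2*}\beta\,]=\mu_*w=0 .
$$
This proves Proposition \ref{vanishing}, and with it Proposition \ref{noS2}.
\qed

\numero{A remark on Postnikov towers}

Along the way, Simpson's proof splits the Postnikov tower of $\Re(C)$ when $C$
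is a simply connected strict $3$-groupoid with $\pi_2=\mathbf Z$. We did not
need this. It too can be read off from $\mu$, with no restriction on $n$ or on
$\pi_2$, if one is willing to quote two general theorems.

Let $\mathbf T$ be the algebraic theory of commutative monoids. Its objects are
$T_0,T_1,\ldots$, and a morphism $T_m\to T_{m'}$ is an $m'\times m$ matrix of
nonnegative integers.
\begin{itemize}
\item Let $X$ be a functor from $\mathbf T$ to simplicial sets such that the
projections induce weak equivalences $X(T_m)\to X(T_1)^m$ for all $m\geq0$.
Then $X(T_1)$ is weakly equivalent to a simplicial commutative monoid
(Badzioch \cite[Theorem 1.3]{Badzioch}).
\item A connected simplicial commutative monoid is weakly equivalent to a
product of Eilenberg--Mac Lane spaces (Moore, Dold--Thom; see \cite{DT}).
\end{itemize}

\begin{proposition}\label{split}
Let $\Re$ be a realization functor and $C$ a strict $n$-groupoid with
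$\pi_0(C)=*$ and $\pi_1(C,c)=\{1\}$. Then $\Re(C)$ is weakly equivalent to the
product of the spaces $K(\pi_k(C,c),k)$, $2\leq k\leq n$.
\end{proposition}

\begin{proof}
Both $\Re(B)$ and $\Re(C)$ are simply connected, so $\Re(B)\to\Re(C)$ is a
weak equivalence by (R1). The multiplication $\mu$ is associative and unital.
It is also commutative: in the notation of the proof of Lemma \ref{mult},
$$
a*_0b=(e*_1a)*_0(b*_1e)=(e*_0b)*_1(a*_0e)=b*_1a=b*_0a .
$$
Hence $T_m\mapsto B^m$ is a functor from $\mathbf T$ to strict $n$-groupoids.
Let $X(T_m)$ be the singular complex of $\Re(B^m)$. These simplicial sets are
connected, $X(T_0)$ is weakly contractible, and $X(T_m)\to X(T_1)^m$ is a weak
equivalence by (R2). Now apply the two theorems.
\end{proof}

For groupoids with strict inverses this statement is known; see
\cite[\S5]{Ara}, and the introduction of that paper for its history.

\end{document}
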